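\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\numberwithin{equation}{section}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{alg}[theorem]{Algorithm}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\popo}{\mathbb{P}^1\times\mathbb{P}^1}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\Bbbk}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\HH}{\widetilde{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
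\DeclareMathOperator{\pd}{pd}

\begin{document}

\title[Resolutions of fat points in $\popo$]{The minimal resolutions of fat points in $\popo$: beyond double points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fat points, resolutions, multiprojective spaces, chordal bipartite graphs}
\subjclass{13D02, 13D40, 13F55, 14C20}

\begin{abstract}
Guardo and Van Tuyl computed the bigraded Betti numbers of double points in $\popo$ with arithmetically Cohen-Macaulay (ACM) support from the partition of the support. We characterize all the patterns of multiplicities for which such a computation is possible, and we give the resolution for each of them. In particular, their theorem extends to multiplicity $m$ and all partitions with $n$ distinct parts if and only if $m\le2$ or $n\le2$. In the first remaining case, $m=n=3$, we compute the resolution from the partition and two further integers. We then show that homogeneous fat points with ACM support encode the interpolation problem for arbitrary fat points in the plane.
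\end{abstract}
\maketitle

\section*{Introduction}

The Betti numbers of a set of fat points usually depend on where the points lie, and one would like to know when discrete data suffice to compute them. In $\popo$ the natural data are the multiplicities, together with the record of which points share a line of a ruling. These data determine the bigraded Betti numbers of an arithmetically Cohen-Macaulay (ACM) set of fat points \cite{GVT1}. Building on \cite{Gu}, Guardo and Van Tuyl \cite{GVT2} proved that they also suffice for the double points $2X$ on an ACM set $X$, although $2X$ is seldom ACM. Their algorithm needs only the partition $\lambda$ that counts the points of $X$ on the lines of one ruling.

Later work added further families. Cooper et al.\ \cite{Co} reproved the result for $2X$ and resolved $3X$ when $\lambda$ has two distinct parts. For such $\lambda$, Favacchio and Guardo \cite{FG} allowed any multiplicities that are constant on the three rectangular blocks of $X$. Bonacini and Marino \cite{BM} treated certain reduced sets obtained by deleting points from an ACM set. In all these cases the ideal is generated by products of lines. In this paper we find the largest class to which results of this form extend, for arbitrary multiplicities and arbitrary support.

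Let $S=\kk[x_0,x_1,y_0,y_1]$ be the bigraded coordinate ring of $\popo$, and let $M=(m_{ij})$ be an $r\times c$ matrix with entries in $\N$. Choose forms $A_1,\dots,A_r\in\kk[x_0,x_1]$ and $B_1,\dots,B_c\in\kk[y_0,y_1]$, of positive degrees $a_i$ and $b_j$, whose product is squarefree. We call the fat point scheme $Z$ with
\[
I_Z=\bigcap_{i,j}(A_i,B_j)^{m_{ij}}
\]
a {\bf realization} of $M$ of {\bf type} $(a_1,\dots,a_r;b_1,\dots,b_c)$. Thus the entry $m_{ij}$ stands for an $a_i\times b_j$ grid of points of multiplicity $m_{ij}$. Every fat point scheme is a realization of some matrix.

For $\gamma=(\alpha,\beta)\in\N^r\times\N^c$, let $G_\gamma$ be the bipartite graph on the rows and columns of $M$ in which row $i$ is joined to column $j$ when $\alpha_i+\beta_j\ge m_{ij}$. We say that $M$ is {\bf chordal} if no $G_\gamma$ has an induced cycle of length at least six.

\begin{maintheorem}
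The following conditions on $M$ are equivalent.
\begin{enumerate}
\item[$(a)$] $M$ is chordal.
\item[$(b)$] Any two realizations of $M$ of the same type have the same bigraded Betti numbers.
\item[$(c)$] Any two realizations of $M$ of the same type have the same Hilbert function.
\item[$(d)$] For one, or equivalently for every, realization $Z$ of $M$, the ideal $I_Z$ is generated by products of forms of degrees $(1,0)$ and $(0,1)$.
\end{enumerate}
When they hold, Algorithm \ref{algorithm} computes the bigraded Betti numbers.
\end{maintheorem}

The chordal class contains the schemes of \cite{GVT2} and \cite{FG}. It also contains every matrix with two rows, every matrix with entries at most two whose rows are totally ordered, and the multiples $mX$ of many non-ACM sets $X$ (Theorem \ref{families}). For ACM sets $X$ we obtain the exact range in which the theorem of \cite{GVT2} holds for $mX$ (Corollary \ref{range}). It already fails for triple points with $\lambda=(3,3,2,2,1,1)$.

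The proof has three steps.
\begin{enumerate}
\item[$\bullet$] We lift $I_Z$ to a monomial ideal $J$, whose resolution always specializes to a resolution of $I_Z$ away from the homogeneous maximal ideal (Lemma \ref{local}).
\item[$\bullet$] For chordal $M$ we compute the resolution of $J$. It is short enough to specialize everywhere (Theorem \ref{resolution}).
\item[$\bullet$] For a minimal non-chordal $M$ we describe the finite length module that obstructs specialization, and we show that it detects the positions of the lines (Section \ref{converse}).
\end{enumerate}

The last two sections go outside the chordal class. Theorem \ref{triple} gives the Betti numbers of $3X$ for every ACM set $X$ whose partition has three distinct parts. Theorem \ref{universal} shows that the Betti numbers of any fat point scheme with no two points on a common ruling line occur among those of some $mX$ with $X$ ACM.

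Several ingredients come from earlier work. Lifting to monomial ideals was used to study ACM sets of points in \cite{FGM}, and specialization of symbolic powers was used in \cite{GHMN}. Lemma \ref{topology} is essentially known: see \cite{NR} for the suspension, and Fern\'andez-Ramos and Gimenez \cite{FRG} for the role of long cycles. For matrices of zeros and ones, our condition on $J$ is the Alexander dual of the criterion in \cite{FRG}. When the nonzero entries of $M$ are equal, $J$ is a symbolic power of a cover ideal. The depth of such ideals is studied in \cite{CV,HTV,HV}, and the triangular patterns of Theorem \ref{families} are ordered matchings in the sense of \cite{CV}.

Two things are left open. A non-chordal matrix can have individual types for which the Betti numbers are constant, and for ACM supports we classify these only when $m=n=3$. We also give no closed formula for triple points when $\lambda$ has four or more distinct parts.

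\section{Preliminaries}

Throughout, $\kk$ is an algebraically closed field of characteristic zero, $R=\kk[x_0,x_1]$, and $\fm=(x_0,x_1,y_0,y_1)$. A {\bf line} is a form of degree $(1,0)$ or $(0,1)$, or its zero locus.

\subsection{ACM points as realizations}
A reduced set $X\subseteq\popo$ is ACM if and only if its points can be arranged as the Ferrers diagram of a partition $\lambda$ \cite[Theorem 4.8]{VT}. Suppose that $\lambda$ has $n$ distinct parts. Group together the rows of equal length, and likewise the columns. This gives
\begin{equation}\label{acm}
I_X^{(m)}=\bigcap_{1\le i\le j\le n}(A_i,B_j)^m,
\end{equation}
where $\lambda$ has $a_i$ parts equal to $b_i+\dots+b_n$. Let $U_n$ be the $n\times n$ matrix with ones on and above the diagonal and zeros below it. Then the schemes $mX$ are exactly the realizations of $mU_n$, and giving the type is the same as giving $\lambda$.

\subsection{Bipartite graphs}
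A {\bf long cycle} of a graph is an induced cycle of length at least six. A submatrix of a chordal matrix is chordal, since each of its graphs is an induced subgraph of some $G_\gamma$.

Let $G$ be a bipartite graph with sides $U$ and $W$. Let $\Delta(G)$ be the simplicial complex of all $\sigma\subseteq U\sqcup W$ such that every vertex of $\sigma\cap U$ is adjacent to every vertex of $\sigma\cap W$. Let $\kappa(G)$ be the number of components of $G$ that contain an edge. Homology has coefficients in $\kk$.

\begin{lemma}\label{topology}
Write $\Delta=\Delta(G)$ and $\kappa=\kappa(G)$.
\begin{enumerate}
\item[$(i)$] $\HH_{-1}(\Delta)$ is $\kk$ if $G$ has no vertices, and is zero otherwise. $\HH_0(\Delta)$ is $\kk$ if $U,W\ne\emptyset$ and $\kappa=0$, and is zero otherwise. Also $\dim\HH_1(\Delta)=\max\{\kappa-1,0\}$.
\item[$(ii)$] If $G$ has no long cycle, then $\HH_i(\Delta)=0$ for $i\ge2$.
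\item[$(iii)$] If $G$ is a long cycle, then $\HH_2(\Delta)=\kk$ and $\HH_i(\Delta)=0$ for $i>2$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a side is empty, then $\Delta$ is a simplex or $\{\emptyset\}$, so assume that neither is. Then $\Delta$ is the union of the simplex on $U$ and the stars of the vertices of $W$. Every intersection of these stars is a cone, so their union is acyclic. This union meets the simplex on $U$ in the complex $\Sigma$ of subsets of $U$ that have a common neighbor. By Mayer--Vietoris, $\HH_i(\Delta)\cong\HH_{i-1}(\Sigma)$. The complex $\Sigma$ has $\kappa$ components, and it is a polygon when $G$ is a long cycle. This proves $(i)$ and $(iii)$.

Suppose that $G$ has no long cycle. Let $\sigma$ be a minimal nonface of $\Sigma$ with three distinct elements $u_1,u_2,u_3$. A common neighbor $w_k$ of $\sigma\setminus\{u_k\}$ is not adjacent to $u_k$, so the $u_k$ and $w_k$ form an induced hexagon. Hence no such $\sigma$ exists, and $\Sigma$ is the clique complex of its $1$-skeleton. Suppose this skeleton has an induced cycle of length $\ell\ge4$. Choosing a common neighbor for each consecutive pair of its vertices gives an induced $2\ell$-cycle of $G$. So the skeleton is a chordal graph. By Dirac's theorem it has a vertex whose neighbors form a clique. Deleting that vertex does not change $\HH_i(\Sigma)$ for $i\ge1$, and $(ii)$ follows by induction.
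\end{proof}

\section{The lift of $Z$}

Let $P=\kk[h_1,\dots,h_r,v_1,\dots,v_c]$, graded by $\mathbb Z^{r+c}$, and set
\[
J=J_M=\bigcap_{i,j}(h_i,v_j)^{m_{ij}}.
\]
Let $\FF$ be the minimal free resolution of $P/J$. A realization $Z$ of $M$ makes $S$ a $P$-algebra through $h_i\mapsto A_i$ and $v_j\mapsto B_j$. This sends the degree $\gamma=(\alpha,\beta)$ to the bidegree
\[
\deg\gamma=\Big(\sum_ia_i\alpha_i,\ \sum_jb_j\beta_j\Big).
\]
Inverting the variables outside a submatrix $M'$ turns $J_M$ into the extension of $J_{M'}$ along a faithfully flat map. We refer to this as {\bf localizing to} $M'$.

\begin{lemma}\label{local}
The modules $H_i(\FF\otimes_PS)$ have finite length for $i>0$, and $I_Z/JS=H^0_\fm(S/JS)$. If $\pd P/J\le4$, then $\FF\otimes_PS$ is the minimal free resolution of $S/JS$.
\end{lemma}

\begin{proof}
Let $\fp\ne\fm$ be a prime of $S$. By symmetry we may assume that $\fp\not\supseteq(y_0,y_1)$. Then there is an index $j$ such that $B_{j'}\notin\fp$ for all $j'\ne j$. At the contraction of $\fp$ to $P$, the ideal $J$ agrees with
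\[
J'=\bigcap_i(h_i,v_j)^{m_{ij}}=(v_j^ef_e\mid 0\le e\le\mu),
\]
where $f_e=\prod_ih_i^{\max\{m_{ij}-e,0\}}$ and $\mu=\max_im_{ij}$.

If $\mu=0$, then $J'$ and $(I_Z)_\fp$ are unit ideals. Otherwise $J'$ is the ideal of maximal minors of a bidiagonal $(\mu+1)\times\mu$ matrix with entries $v_j$ and $f_e/f_{e+1}$. Both $J'$ and $J'S$ have height two. By the Hilbert--Burch theorem, $\Tor_i^P(P/J',S)=0$ for $i>0$, and $J'S$ is unmixed. Localizing at its minimal primes shows that $J'S=\bigcap_i(A_i,B_j)^{m_{ij}}$. Thus, in either case, $(\FF\otimes_PS)_\fp$ resolves $(S/I_Z)_\fp$.

Since $JS\subseteq I_Z$ and $I_Z$ is saturated, the first two claims follow. By the acyclicity lemma \cite{PS}, a complex of free $S$-modules of length at most four is acyclic if its higher homology has finite length. Finally, $\FF\otimes_PS$ is minimal because $A_i,B_j\in\fm$.
\end{proof}

The next lemma is Takayama's formula \cite{T} for $J$. We write $\one$ for the vector of ones and $\epsilon_i$ for the degree of $h_i$.

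\begin{lemma}\label{ext}
For $\gamma\in\N^{r+c}$ we have
\[
\dim\Ext^k_P(P/J,P)_{-\gamma-\one}=\dim\HH_{k-2}(\Delta(G_\gamma)).
\]
Multiplication by $h_i$ maps $\Ext^k_P(P/J,P)_{-\gamma-\one}$ bijectively onto the piece of degree $-\gamma-\one+\epsilon_i$ in each of the following cases:
\begin{enumerate}
\item[$(i)$] $\gamma,\gamma-\epsilon_i\in\N^{r+c}$ and $G_\gamma=G_{\gamma-\epsilon_i}$;
\item[$(ii)$] $\gamma\in\mathbb Z^{r+c}$ and $\alpha_i<0$.
\end{enumerate}
The same holds for the variables $v_j$.
\end{lemma}

\begin{proof}
By local duality, the piece in question is dual to the $(r+c-k)$th cohomology of the \v Cech complex of $P/J$ in degree $\gamma$. Let $\gamma\in\N^{r+c}$, and let $\sigma$ be a set of variables. The summand in which exactly the variables outside $\sigma$ are inverted is $\kk$ if $\alpha_i+\beta_j<m_{ij}$ for some $h_i,v_j\in\sigma$, and is zero otherwise. So it is nonzero exactly when $\sigma\notin\Delta(G_\gamma)$. The \v Cech complex in degree $\gamma$ is therefore the chain complex of the full simplex relative to $\Delta(G_\gamma)$, which gives the formula. In cases $(i)$ and $(ii)$, multiplication by $h_i$ is an isomorphism from the \v Cech complex in degree $\gamma-\epsilon_i$ to the one in degree $\gamma$.
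\end{proof}

\section{The resolution of $I_Z$}

\begin{definition}
A {\bf cover} of $M$ is a vector $\gamma=(\alpha,\beta)\in\N^{r+c}$ with $\alpha_i+\beta_j\ge m_{ij}$ for all $i,j$. A row or column is {\bf free} for $\gamma$ if lowering its coordinate by one gives another cover. Let $F_\gamma$ be the bipartite graph on the free rows and columns in which $i$ is joined to $j$ when $\alpha_i+\beta_j\ge m_{ij}+2$.
\end{definition}

\begin{alg}\label{algorithm}
{\bf Input:} a chordal matrix $M$ and a type. Start with $L_0=L_1=L_2=0$. For each cover $\gamma$ whose coordinates are at most $\max m_{ij}$, do the following.
\begin{enumerate}
\item[$\bullet$] If no row or column is free, add $S(-\deg\gamma)$ to $L_0$.
\item[$\bullet$] If some row and some column are free and $F_\gamma$ has no edge, add $S(-\deg\gamma)$ to $L_1$.
\item[$\bullet$] If $F_\gamma$ has an edge, add $S(-\deg\gamma)^{\kappa(F_\gamma)-1}$ to $L_2$.
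\end{enumerate}
{\bf Output:} the free modules $L_0,L_1,L_2$.
\end{alg}

\begin{theorem}\label{resolution}
Let $M$ be chordal. Then $\pd P/J\le3$. For every realization $Z$ we have $I_Z=JS$, and the bigraded minimal free resolution of $I_Z$ is
\[
0\longrightarrow L_2\longrightarrow L_1\longrightarrow L_0\longrightarrow I_Z\longrightarrow0.
\]
\end{theorem}

\begin{proof}
The monomials of $J$ are the $h^\alpha v^\beta$ with $(\alpha,\beta)$ a cover. By \cite[Theorem 1.34]{MS}, $\Tor_i^P(J,\kk)_\gamma$ is the $(i-1)$st reduced homology of the complex of those sets $\sigma$ of variables for which $h^\alpha v^\beta/\prod_{x\in\sigma}x$ is a monomial of $J$. This homology vanishes unless $\gamma$ is a cover. For a cover, the complex is $\Delta(F_\gamma)$.

Lower all the free coordinates of $\gamma$ by one to obtain $\gamma'\in\N^{r+c}$. Then $F_\gamma$ is an induced subgraph of $G_{\gamma'}$, so it has no long cycle. Lemma \ref{topology} now gives $\Tor_i^P(J,\kk)=0$ for $i\ge3$, and gives the three rules of the algorithm for $i=0,1,2$. If a coordinate of $\gamma$ exceeds $\max m_{ij}$, then $\Delta(F_\gamma)$ is a cone over the corresponding vertex, and $\gamma$ contributes nothing.

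By Lemma \ref{local}, $\FF\otimes_PS$ is the minimal free resolution of $S/JS$. Its length is at most three, so $S/JS$ has positive depth. Hence $I_Z/JS=H^0_\fm(S/JS)=0$.
\end{proof}

We now exhibit chordal matrices. The roles of rows and columns may be exchanged in each statement.

\begin{theorem}\label{families}
\begin{enumerate}
\item[$(i)$] A matrix with at most two distinct nonzero rows is chordal.
\item[$(ii)$] A matrix with entries at most two is chordal if its rows are totally ordered entrywise.
\item[$(iii)$] Let $M_0$ be a matrix of zeros and ones, and let $m\ge2$. Then $mM_0$ fails to be chordal if and only if, after permuting rows and columns, $M_0$ has a submatrix
\[
\begin{bmatrix}1&e_{12}&e_{13}\\0&1&e_{23}\\0&0&1\end{bmatrix},
\]
where we require $e_{12}e_{23}=0$ if $m=2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $G_\gamma$ has a long cycle. It contains at least three rows. Each of them has a non-neighbor, so it is a nonzero row with $\alpha_i<\max_jm_{ij}$. For distinct rows $i,i'$ on the cycle, some column $j$ is adjacent to $i$ and not to $i'$. This gives $\alpha_i-\alpha_{i'}>m_{ij}-m_{i'j}$. So if row $i$ is entrywise at least row $i'$, then $\alpha_i>\alpha_{i'}$. It follows that the rows on the cycle are distinct, which proves $(i)$. In case $(ii)$ we would get three distinct values $\alpha_i\in\{0,1\}$, which is impossible.

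For $(iii)$, first suppose that the cycle is a hexagon. Label its three non-edges as the diagonal positions, with $\beta_1\le\beta_2\le\beta_3$. On the diagonal, $M_0$ has ones and $\alpha_i+\beta_i\le m-1$. A one in an off-diagonal position $(i,j)$ forces $\alpha_i+\beta_j\ge m$, and so $\beta_j>\beta_i$. Since $0\le\beta_i\le m-1$, we obtain the stated pattern.

Next suppose that the cycle has length at least eight. Let $\Gamma$ be the set of its edges with $\alpha_i+\beta_j\ge m$. No non-edge satisfies this inequality, so the neighborhoods in $\Gamma$ of the rows on the cycle are nested. Hence $\Gamma$ consists of at most three consecutive edges. Some five consecutive edges therefore lie outside $\Gamma$, and $M_0$ is zero on them. The six vertices of this path give the stated pattern with exactly one nonzero $e_{ij}$.

Conversely, given the pattern, take $\beta=(0,1,2)$ if $m\ge3$. If $m=2$, take $\beta=(0,0,1)$ when $e_{12}=0$, and $\beta=(0,1,1)$ otherwise. With $\alpha_i=m-1-\beta_i$, the graph on this submatrix is a hexagon.
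\end{proof}

\begin{example}
Let $M_0$ be the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. Its realizations are not ACM. Every row has two ones, so $mM_0$ is chordal for $m\ge2$ by Theorem \ref{families}$(iii)$. So is $M_0$, because $G_\gamma$ is a hexagon for $M_0$ only if it is a hexagon for $2M_0$ after adding one to each $\alpha_i$.

We run the algorithm on $M_0$, describing a cover by its zero coordinates. The generators come from the three rows, from the three columns, and from the three pairs $\{\text{row }k,\text{column }k\}$. Each single row or column gives a first syzygy. For $\gamma=\one$ the graph $F_\gamma$ consists of three disjoint edges. So $L_0$ has rank five, $L_1$ has rank six, and $L_2=S(-\sum a_i,-\sum b_j)^2$.
\end{example}

\section{Matrices that are not chordal}\label{converse}

Call $M$ {\bf critical} if it is not chordal but all its proper submatrices are. Every non-chordal matrix has a critical submatrix. If $M$ is critical, any long cycle of any $G_\gamma$ passes through all the rows and columns, and so it is all of $G_\gamma$. In particular $M$ is $\ell\times\ell$ with $\ell\ge3$.

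\begin{lemma}\label{critical}
Let $M$ be critical. Then $\pd P/J=4$, and $E=\Ext^4_P(P/J,P)$ is a nonzero module of finite length. For fixed $\beta$, the $\kk[h_1,\dots,h_\ell]$-module $\bigoplus_\alpha E_{-(\alpha,\beta)-\one}$ is a direct sum of shifts of modules of the form
\[
\kk[h_1,\dots,h_\ell]/(h_1^{\nu_1},\dots,h_\ell^{\nu_\ell}),\qquad \nu_i\ge1.
\]
\end{lemma}

\begin{proof}
Inverting any variable localizes to a chordal submatrix. By Theorem \ref{resolution}, $\Ext^k_P(P/J,P)$ therefore has finite length for $k\ge4$. By Lemma \ref{ext}$(ii)$, it vanishes in degree $-\gamma-\one$ whenever $\gamma$ has a negative coordinate. Lemmas \ref{topology} and \ref{ext} now show that it is zero for $k\ge5$. They also show that $E$ has a basis $\{\xi_\gamma\}$, indexed by the $\gamma\in\N^{2\ell}$ for which $G_\gamma$ is a $2\ell$-cycle.

If $\gamma$ and $\gamma-\epsilon_i$ both index basis elements, their cycles are nested and hence equal. In that case $h_i\xi_\gamma$ is a nonzero multiple of $\xi_{\gamma-\epsilon_i}$, by Lemma \ref{ext}$(i)$. Otherwise $h_i\xi_\gamma=0$. Fix $\beta$ and a cycle. The vectors $\alpha$ for which $G_{(\alpha,\beta)}$ is that cycle form a product of finite intervals, since each row imposes conditions only on its own coordinate. Each nonempty such product spans a summand of the stated form.
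\end{proof}

\begin{theorem}\label{lines}
If $I_Z$ is generated by products of lines for some realization $Z$ of $M$, then $M$ is chordal.
\end{theorem}

\begin{proof}
Split the $A_i$ and $B_j$ into linear factors, repeating rows and columns of $M$ accordingly. Add zero rows and columns so that every factor of the given generators occurs, and so that $r,c\ge2$. The original matrix is a submatrix of the new one, so it suffices to treat the new one. Now $I_Z=JS$, and $S$ is the quotient of $P$ by a regular sequence of linear forms.

Put $H_q=H_q(\FF\otimes_PS)$, and consider the spectral sequence
\[
\Ext^p_S(H_q,S)\Longrightarrow H^{p+q}\big(\Hom_S(\FF\otimes_PS,S)\big)=\Ext_P^{p+q}(P/J,S).
\]
We have $\Ext^4_S(H_0,S)=0$, because $H_0=S/I_Z$ has positive depth. For $q>0$ and $p<4$ we have $\Ext^p_S(H_q,S)=0$, by Lemma \ref{local}. Hence $\Ext^4_P(P/J,S)=0$.

If a linear form $f$ is regular on a finitely generated graded module $N$, then $\Ext^4_P(P/J,N)\otimes_PP/(f)$ embeds in $\Ext^4_P(P/J,N/fN)$. Repeated use of Nakayama's lemma gives $\Ext^4_P(P/J,P)=0$. If $M$ had a critical submatrix, localizing to it would contradict Lemma \ref{critical}.
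\end{proof}

\begin{theorem}\label{dependence}
If $M$ is not chordal, then it has two realizations of the same type with different Hilbert functions.
\end{theorem}

\begin{proof}
{\it Step 1: $M$ is critical.} By Lemmas \ref{local} and \ref{critical}, $\FF\otimes_PS$ resolves $S/JS$ and has length four. So the Hilbert function of $JS$ depends only on the type, and $\Ext^4_S(S/JS,S)=E\otimes_PS$. By local duality, $I_Z/JS$ is the graded dual of $(E\otimes_PS)(-2,-2)$. It is therefore enough to make the Hilbert function of $E\otimes_PS$ vary.

Fix linear forms $B_j$. By Lemma \ref{critical}, the part of $E\otimes_PS$ of lowest degree in $y$ is a nonempty direct sum of shifts of modules
\[
R/(A_1^{\nu_1},\dots,A_\ell^{\nu_\ell}).
\]
Their graded dimensions are upper semicontinuous on the irreducible space of tuples $(A_i)$ with given degrees and squarefree product. So it suffices to find a tuple for which one summand, in one degree, is larger than it is for a general tuple.

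Choose a summand. Put $u=2\nu_3$ and $e=\nu_1\nu_2u$, and take
\[
a_1=\nu_2u,\qquad a_2=\nu_1u,\qquad a_3=2,\qquad a_i=e+1\ \ (i\ge4).
\]
The degree $e$ part of the summand is the quotient of the $u$-dimensional space $(R/(A_3^{\nu_3}))_e$ by the classes of $A_1^{\nu_1}$ and $A_2^{\nu_2}$. For a general tuple these classes are independent, as one sees by evaluating at the two zeros of $A_3$.

Now choose $C\in R_u$ coprime to $A_3$. Take general elements
\[
A_1\in\kk C^{\nu_2}+(A_3^{\nu_3})_{a_1},\qquad A_2\in\kk C^{\nu_1}+(A_3^{\nu_3})_{a_2},
\]
and take the remaining $A_i$ general. These two linear systems have no base points, so $\prod A_i$ is squarefree by Bertini's theorem. Both classes are now multiples of $C^{\nu_1\nu_2}$, so the quotient is larger.

{\it Step 2: $M$ is arbitrary.} Apply Step 1 to a critical submatrix. The Hilbert series of the two resulting ideals differ by a nonzero polynomial $D(s,t)$, because both contain ideals with the same Hilbert series and of finite colength in them. Choose coordinates so that none of the forms involved is divisible by a variable, and substitute $x_i\mapsto x_i^d$ and $y_i\mapsto y_i^d$. This substitution is flat and keeps the products squarefree. So it gives two new realizations of the submatrix, of a common type, whose Hilbert series differ by
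\[
D(s^d,t^d)\,(1+s+\dots+s^{d-1})^2(1+t+\dots+t^{d-1})^2.
\]
Let $\theta s^it^j$ be a nonzero term of $D$ with $(i,j)$ minimal in the componentwise order. The new Hilbert functions differ by $\theta d^2$ in degree $(di+d-1,dj+d-1)$.

Finally, realize each remaining row and column of $M$ by a single new line. This adds $O(d)$ points of bounded multiplicity, so it changes each value of each Hilbert function by $O(d)$. For large $d$ the two Hilbert functions remain different.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Theorem \ref{resolution}, $(a)$ implies $(b)$ and implies $(d)$ for every realization. Clearly $(b)$ implies $(c)$. By Theorems \ref{dependence} and \ref{lines}, condition $(a)$ follows from $(c)$, and also from $(d)$ for one realization.
\end{proof}

\begin{corollary}\label{range}
Let $m,n\ge1$. If $m\le2$ or $n\le2$, then for every ACM set $X$ whose partition $\lambda$ has $n$ distinct parts, the Betti numbers of $I_X^{(m)}$ depend only on $\lambda$. If $m\ge3$ and $n\ge3$, then there are ACM sets $X$ and $X'$ with the same partition, having $n$ distinct parts, such that $mX$ and $mX'$ have different Hilbert functions.
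\end{corollary}

\begin{proof}
By Theorem \ref{families}, $mU_n$ is chordal if and only if $m\le2$ or $n\le2$. Apply the Main Theorem to \eqref{acm}.
\end{proof}

\begin{example}
The partition $\lambda=(3,3,2,2,1,1)$ fails for every $m\ge3$, as we now check directly. Here $A_1,A_2,A_3$ are quadrics and $B_1,B_2,B_3$ are linear. Let $F\in I_X^{(m)}$ have degree $(8,3m-5)$. The lines $B_1,B_2,B_3$ contain $2,4,6$ points of $X$. By B\'ezout's theorem,
\[
F'=F/(B_1^{m-4}B_2^{m-2}B_3^{m-1})
\]
is a form. It has degree $(8,2)$, and it has multiplicity at least $4,2,1$ at the points on these three lines, respectively. B\'ezout's theorem next forces the factors $A_1^2$, $A_2$ and $B_1$ of $F'$, in this order.

What remains is a form of degree $(2,1)$ whose restriction to the line $B_j$ is a scalar multiple of $A_j$, for $j=1,2,3$. Conversely, every such form yields an $F$. These forms correspond to the linear relations among $A_1,A_2,A_3$. Hence $(I_X^{(m)})_{(8,3m-5)}$ has dimension one for
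\[
(A_1,A_2,A_3)=(x_0^2-x_1^2,\ x_0^2-4x_1^2,\ x_0^2-9x_1^2),
\]
and is zero when $A_3$ is replaced by $x_0(x_0-3x_1)$.
\end{example}

\section{Triple points}

In this section $X$ is ACM, its partition has three distinct parts, and $I=I_X$. We record the Betti numbers of a bigraded module $N$ in the polynomial
\[
\BB(N)=\sum_{i,a,b}\dim\Tor_i^S(N,\kk)_{(a,b)}\,z^is^at^b.
\]
Put $p_k=s^{a_k}$, $q_k=t^{b_k}$, $p=p_1p_2p_3$ and $q=q_1q_2q_3$.

The ideal $I$ is generated by the forms $A_1\cdots A_kB_{k+1}\cdots B_3$ for $0\le k\le3$, whose degrees are given by the monomials $g_k=p_1\cdots p_kq_{k+1}\cdots q_3$. Let $T_0,\dots,T_3$ be the corresponding basis of the first free module in the resolution of $I$. The syzygies are then $A_kT_{k-1}-B_kT_k$ for $1\le k\le3$.

Let $\DD$ be the strand, of degree three in the $T_k$, of the Koszul complex of these three elements over $S[T_0,\dots,T_3]$. Denote the Koszul generators by $e_1,e_2,e_3$. Cooper et al.\ \cite[Lemma 2.1, Corollary 2.12 and Section 4]{Co} proved that $\DD$ is the minimal free resolution of $I^3$, and that $I^{(3)}$ is the saturation of $I^3$. Thus $\BB(I^3)$ is the coefficient of $\zeta^3$ in
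\[
\prod_{k=1}^3(1+z\zeta q_kg_k)\Big/\prod_{k=0}^3(1-\zeta g_k).
\]

The syzygy module of $(A_1,A_2,A_3)$ over $R$ is free of rank two. Let $d_1\le d_2$ be the degrees of a basis, so that $d_1+d_2=a_1+a_2+a_3$. Put
\[
K=\{k\mid a_k\in\{d_1,d_2\}\}.
\]
The $a_k$ with $k\in K$ are all equal. If $k\in K$, set $p^*=p_k$ and $\bar p=p/p_k$. If $K=\emptyset$, set $p^*=\bar p=0$. Finally, let
\[
\sigma_0=s^{d_1}+s^{d_2}-\bar p,\qquad \sigma_1=\sum_{k=1}^3\frac p{p_k}-\bar p.
\]
Define $d_1',d_2',K',q^*,\bar q,\tau_0,\tau_1$ in the same way from $(B_1,B_2,B_3)$. A statement in square brackets stands for $1$ if it is true and for $0$ otherwise.

\begin{theorem}\label{triple}
With this notation,
\[
\BB(I^{(3)})=\BB(I^3)+p_1^2p_2q_2q_3^2\Big((\sigma_0+z\sigma_1+z^2p)(\tau_0+z\tau_1+z^2q)-(1+z)\sum_{i=0}^3z^i\Theta_i\Big),
\]
where $\Theta_3=pq$, $\Theta_2=\sigma_1q+p\tau_1$, and
\begin{align*}
\Theta_1&=p^*q+pq^*+\sigma_1\tau_1-\sum_{k\notin K\cup K'}\frac{pq}{p_kq_k},\\
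\Theta_0&=p^*\Big(\sum_{k\in K}\frac q{q_k}-[\emptyset\ne K'\subseteq K]\,\bar q\Big)
+q^*\Big(\sum_{k\in K'}\frac p{p_k}-[\emptyset\ne K\subseteq K']\,\bar p\Big).
\end{align*}
In particular, the Betti numbers of $3X$ are determined by $\lambda$, $d_1$ and $d_1'$.
\end{theorem}

\begin{proof}
Write $w=p_1^2p_2q_2q_3^2$. In this proof $\{i,j,k\}=\{1,2,3\}$ whenever all three indices appear.

{\it Step 1: the ideal $\fa=(A_1,A_2,A_3)\subseteq R$.} Let $u,u'$ be a basis of the syzygies. After scaling, $(A_1,A_2,A_3)$ is the cross product $u\times u'$. We claim that $k\in K$ if and only if $A_k\in(A_i,A_j)$. The latter holds exactly when $u_k$ or $u'_k$ is a nonzero constant, and this implies $k\in K$. Conversely, suppose that $u$ has degree $a_k$, so that $u_k$ is a constant. If $u_k=0$, then $u$ is a multiple of the Koszul syzygy of $A_i$ and $A_j$. Then $a_k\ge a_i+a_j$, and again $A_k\in(A_i,A_j)$.

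Lift the identity of $R/\fa$ to a map from the Koszul complex of $A_1,A_2,A_3$ to the minimal resolution of $R/\fa$. Modulo the maximal ideal, this gives a map
\begin{equation}\label{compare}
\textstyle\bigwedge(\varepsilon_1,\varepsilon_2,\varepsilon_3)\longrightarrow\Tor^R(R/\fa,\kk).
\end{equation}
If $K=\emptyset$, it is bijective in homological degrees $0$ and $1$ and zero in higher degrees. Indeed, the Koszul syzygy of $A_i$ and $A_j$ is $\pm(u_k'u-u_ku')$, and $u_k,u_k'$ are non-units. In this case put $\rho=0$. If $K\ne\emptyset$, then $\fa$ is a complete intersection. The map \eqref{compare} is then the quotient of the exterior algebra by an element $\rho=\sum\rho_k\varepsilon_k$, where $\rho_k\ne0$ exactly for $k\in K$. The same statements hold for the $B_k$, with generators $\eta_k$ and an element $\rho'$.

{\it Step 2: a mapping cone.} The module $\DD_3$ is generated by $e_1e_2e_3$, whose degree is given by $wpq$. Up to this shift, the cokernel of $\DD_2^*\to\DD_3^*$ is
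\[
Q=S/(A_1,A_2,A_3,B_1,B_2,B_3).
\]
It has finite length. Its minimal resolution $\GG$ is the tensor product of the minimal resolutions of the two factors of $Q$. Choose a chain map $\theta_j\colon\DD^*_{3-j}\to\GG_j$ that lifts the identity of $Q$. The cone of its dual has terms $\DD_i\oplus\GG_{4-i}^*$. It resolves a module $N$ which, up to the shift, fits in an exact sequence
\[
0\longrightarrow I^3\longrightarrow N\longrightarrow\Ext^4_S(Q,S)\longrightarrow0.
\]

Since $\GG$ is minimal, $\theta_0$ is an isomorphism and $\theta_1$ is surjective. Hence $\Tor_i(N,\kk)=0$ for $i\ge3$, and $N$ has depth at least two. Both $N$ and $I^{(3)}$ have depth at least two and contain $I^3$ with a quotient of finite length. So both are the module of sections of $I^3$ on the punctured spectrum, and $N\cong I^{(3)}$.

A basis element of $\GG_j$ whose degree is given by a monomial $\mu$ contributes $z^{4-j}wpq/\mu$ to the cone. By Step 1, these contributions add up to
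\[
w(\sigma_0+z\sigma_1+z^2p)(\tau_0+z\tau_1+z^2q).
\]
Modulo $\fm$, the only differential of the cone is the dual of $\theta\otimes\kk$. It remains to show that $\Theta_{3-j}$ is the sum of $pq/\mu$ over a homogeneous basis of the image of $\theta_j\otimes\kk$.

{\it Step 3: the image of $\theta\otimes\kk$.} Let $\DD'$ be the tensor product of the three complexes $Se_k\to ST_{k-1}\oplus ST_k$. Multiplication sends the $27$ basis elements of $\DD'$ to distinct basis elements of $\DD$, up to sign. So $\DD^*\to\DD'^*$ is surjective. Up to signs, $\DD'^*$ is the subcomplex of the Koszul complex of the six forms $A_k,B_k$ spanned by the monomials that contain no product $\varepsilon_k\eta_k$. We take $\theta$ to be the composite through this Koszul complex. Then the image of $\theta\otimes\kk$ is spanned by the images of these $27$ monomials under the tensor product of \eqref{compare} and its analogue for the $B_k$.

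In degrees $0$ and $1$ the image is everything, which gives $\Theta_3$ and $\Theta_2$.

In degree $2$, the monomials $\varepsilon_i\varepsilon_j$ contribute $p^*q$, and the monomials $\eta_i\eta_j$ contribute $pq^*$. The monomials $\varepsilon_i\eta_j$ with $i\ne j$ span a subspace of $(\kk^3/\kk\rho)\otimes(\kk^3/\kk\rho')$. Its annihilator consists of the diagonal matrices $\operatorname{diag}(c_1,c_2,c_3)$ with $c_k\rho_k=c_k\rho_k'=0$ for all $k$. So the quotient by this subspace has as a basis the $\varepsilon_k\eta_k$ with $k\notin K\cup K'$. This gives $\Theta_1$.

In degree $3$, the monomials $\varepsilon_1\varepsilon_2\varepsilon_3$ and $\eta_1\eta_2\eta_3$ map to zero. The image of $\varepsilon_i\varepsilon_j$ is nonzero exactly when $k\in K$, and then it spans $\Tor_2^R(R/\fa,\kk)$. So the monomials $\varepsilon_i\varepsilon_j\eta_k$ span the tensor product of this space with the span of the $\eta_k$, $k\in K$. These $\eta_k$ are independent modulo $\rho'$ unless $\emptyset\ne K'\subseteq K$, in which case $\rho'$ is their only relation. Together with the symmetric contribution, this gives $\Theta_0$.
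\end{proof}

For example, the total Betti numbers of $I^{(3)}$ are $(24,36,13)$ whenever $K=K'=\emptyset$. They are $(17,24,8)$ for $\lambda=(3,2,1)$.

\begin{corollary}
Let $\lambda$ have three distinct parts. The Betti numbers of $3X$ are the same for all ACM sets $X$ with partition $\lambda$ if and only if
\[
2\max_ka_k\ge a_1+a_2+a_3-1\quad\text{and}\quad 2\max_kb_k\ge b_1+b_2+b_3-1.
\]
\end{corollary}

\begin{proof}
By Theorem \ref{triple}, the Hilbert series of $I^{(3)}/I^3$ is
\[
\frac{p_1^2p_2q_2q_3^2\,(\sigma_0-\sigma_1+p)(\tau_0-\tau_1+q)}{(1-s)^2(1-t)^2}.
\]
The last two factors of the numerator are monic polynomials in $s$ and in $t$. So, given $\lambda$, this series determines $d_1$ and $d_1'$. The Betti numbers are therefore constant if and only if $d_1$ and $d_1'$ are constant.

Let $a_k$ be the largest of $a_i,a_j,a_k$. The ideal $(A_i,A_j)$ contains $R_{a_k}$ exactly when $a_k\ge a_i+a_j-1$. In that case $k\in K$ for every $X$, and this fixes $d_1$. Otherwise $(A_i,A_j)_{a_k}$ is a proper subspace of $R_{a_k}$ without base points. By Bertini's theorem we can then choose $A_k$ either inside it or outside it. So $k\in K$ for some $X$ and not for others, and $d_1$ varies. The same argument applies to $d_1'$.
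\end{proof}

\section{An application: arbitrary fat points}

Corollary \ref{range} leaves room for a formula for the Betti numbers of $mX$ that uses more invariants, or that holds for general $X$. We show what such a formula would have to contain.

\begin{theorem}\label{universal}
Let $W=\mu_1Q_1+\dots+\mu_\ell Q_\ell$ be a fat point scheme in $\popo$ with no two of its points on a common line. Let $m=\mu_1+\dots+\mu_\ell$, and let $D\in\N$. There are an ACM set $X$ and a product of lines $F$, of degree $\delta$, such that
\[
(I_X^{(m)})_{\delta+(a,b)}=F\cdot(I_W)_{(a,b)}\qquad\text{for all integers }a,b\le D.
\]
Consequently $\Tor_i(I_X^{(m)},\kk)_{\delta+(a,b)}\cong\Tor_i(I_W,\kk)_{(a,b)}$ for all $i$ and all $a,b\le D$. The partition of $X$ and the degree $\delta$ depend only on the $\mu_k$ and $D$.
\end{theorem}

\begin{proof}
For $0\le k\le\ell$ put $c_k=\mu_1+\dots+\mu_k$ and $N_k=(D+1)(m+1)^{\ell-k}$, so that
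\begin{equation}\label{sizes}
N_k=D+1+m\sum_{k'>k}N_{k'}.
\end{equation}
Choose pairwise disjoint sets $\mathcal H_k$ of $N_k$ lines of degree $(1,0)$ and $\mathcal V_k$ of $N_k$ lines of degree $(0,1)$. Do this so that, for $k\ge1$, the point $Q_k$ lies on a line of $\mathcal H_k$ and on a line of $\mathcal V_{k-1}$. Let $X$ consist of $Q_1,\dots,Q_\ell$ and of all points $H\cap V$ with $H\in\mathcal H_k$, $V\in\mathcal V_{k'}$ and $k\le k'$. The rows of $X$ are nested, so $X$ is ACM. Set
\[
F=\prod_{k=0}^\ell\Big(\prod_{H\in\mathcal H_k}H^{m-c_k}\prod_{V\in\mathcal V_k}V^{c_k}\Big).
\]
The multiplicity of $F$ is $m-\mu_k$ at $Q_k$, and is at least $m$ at every other point of $X$. Hence $I_X^{(m)}:F=I_W$. It remains to show that $F$ divides every nonzero form $F'\in I_X^{(m)}$ of degree at most $\delta+(D,D)$.

Write $F'=F_0F''$ with $F_0=\gcd(F,F')$. For a line $L$, let $e(L)\le m$ be its exponent in $F/F_0$. If $e(L)>0$, then $L$ does not divide $F''$. Suppose that some $e(L)$ is positive, and let $k$ be the least index for which this happens in $\mathcal H_k\cup\mathcal V_k$. Say $e(V)>0$ with $V\in\mathcal V_k$; the other case is symmetric.

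For $H\in\mathcal H_k$, the form $F$ has multiplicity exactly $m$ at $H\cap V$. So $F''$ has multiplicity at least $e(H)+1$ there. The restriction of $F''$ to $V$ is nonzero. Its degree is at most $D+\sum_He(H)$, where the sum runs over all the chosen lines of degree $(1,0)$. Counting its zeros and using the minimality of $k$ gives
\[
N_k+\sum_{H\in\mathcal H_k}e(H)\ \le\ D+\sum_{H\in\mathcal H_k}e(H)+m\sum_{k'>k}N_{k'},
\]
which contradicts \eqref{sizes}.

Finally, the Koszul homology of a module in a given bidegree involves only its components in that bidegree and below. This gives the statement about $\Tor$.
\end{proof}

\begin{remark}
Let $W_0$ be any fat point scheme in $\mathbb P^2$. Choose affine coordinates in which its points are finite and no two share a coordinate. The polynomials of degree at most $d$ are exactly the polynomials of bidegree at most $(d,d)$ that have multiplicity at least $d$ at $(\infty,\infty)\in\popo$. So $\dim(I_{W_0})_d=\dim(I_W)_{(d,d)}$, where $W=W_0+d\cdot(\infty,\infty)$.

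By Theorem \ref{universal}, this number is the dimension of a bigraded piece of $I_X^{(m)}$ for some ACM set $X$. A general $X$ with the same partition corresponds to general points of $W_0$. Thus a formula for the Betti numbers of $mX$ for all $m$ and $\lambda$, even for general $X$ only, would determine the Hilbert functions of general fat points in the plane. These are the subject of the Segre--Harbourne--Gimigliano--Hirschowitz conjecture.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} P. Bonacini, L. Marino, Minimal free resolutions of $0$-dimensional schemes in $\popo$. arXiv:1108.4007.

\bibitem{CV} A. Constantinescu, M. Varbaro, Koszulness, Krull dimension, and other properties of graph-related algebras. J. Algebraic Combin. {\bf 34} (2011).

\bibitem{Co} S. Cooper, G. Fatabbi, E. Guardo, A. Lorenzini, J. Migliore, U. Nagel, A. Seceleanu, J. Szpond, A. Van Tuyl, Symbolic powers of codimension two Cohen-Macaulay ideals. arXiv:1606.00935 (final version, 2020).

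\bibitem{FG} G. Favacchio, E. Guardo, The minimal free resolution of fat almost complete intersections in $\popo$. arXiv:1605.04769.

\bibitem{FGM} G. Favacchio, E. Guardo, J. Migliore, On the arithmetically Cohen-Macaulay property for sets of points in multiprojective spaces. Proc. Amer. Math. Soc. {\bf 146} (2018), 2811--2825; correction at arXiv:1702.01199.

\bibitem{FRG} O. Fern\'andez-Ramos, P. Gimenez, Regularity 3 in edge ideals associated to bipartite graphs. arXiv:1207.5553.

\bibitem{GHMN} A.V. Geramita, B. Harbourne, J. Migliore, U. Nagel, Matroid configurations and symbolic powers of their ideals. Trans. Amer. Math. Soc. {\bf 369} (2017).

\bibitem{Gu} E. Guardo, Fat points schemes on a smooth quadric. J. Pure Appl. Algebra {\bf 162} (2001), 183--208.

\bibitem{GVT1} E. Guardo, A. Van Tuyl, Fat points in $\popo$ and their Hilbert functions. Canad. J. Math. {\bf 56} (2004), 716--741.

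\bibitem{GVT2} E. Guardo, A. Van Tuyl, The minimal resolutions of double points in $\popo$ with ACM support. J. Pure Appl. Algebra {\bf 211} (2007), 784--800.

\bibitem{HTV} N.T. Hang, N.T.T. Tam, T. Vu, Ordered alternating paths and the depth of symbolic powers of cover ideals of graphs. arXiv:2607.04231.

\bibitem{HV} D.T. Hoang, T. Vu, Projective dimension of powers of cover ideal of Ferrers graphs. arXiv:2606.00772.

\bibitem{MS} E. Miller, B. Sturmfels, {\it Combinatorial Commutative Algebra}. Graduate Texts in Mathematics {\bf 227}, Springer, 2005.

\bibitem{NR} U. Nagel, V. Reiner, Betti numbers of monomial ideals and shifted skew shapes. Electron. J. Combin. {\bf 16} (2009).

\bibitem{PS} C. Peskine, L. Szpiro, Dimension projective finie et cohomologie locale. Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 42} (1973), 47--119.

\bibitem{T} Y. Takayama, Combinatorial characterizations of generalized Cohen-Macaulay monomial ideals. Bull. Math. Soc. Sci. Math. Roumanie {\bf 48} (2005), 327--344.

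\bibitem{VT} A. Van Tuyl, The Hilbert functions of ACM sets of points in $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_k}$. J. Algebra {\bf 264} (2003); arXiv:math/0112186.

\end{thebibliography}

\end{document}
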